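\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\U}{\mathbf U}
\newcommand{\bU}{\bar{\mathbf U}}
\newcommand{\Ui}{\widetilde{\mathbf U}^\imath}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\sa}{\mathsf a}
\newcommand{\sh}{\mathsf h}
\newcommand{\st}{\mathsf t}
\newcommand{\ad}{\operatorname{ad}}
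\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Quantum affine symmetric pairs with arbitrary shift]{Quantum affine symmetric pairs with arbitrary shift: finite presentations, embeddings and the coideal property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Prze\'zdziecki found a finite presentation of the shifted quantum affine symmetric pair algebras of simply-laced split type with anti-dominant shift. We give a finite presentation for every shift and every symmetrizable Cartan matrix with no component of type $\mathsf A_1^{(1)}$. In every finite type and for every shift, we embed these algebras into shifted quantum affine algebras, and we construct Drinfeld--Jimbo coproducts on the latter. The graded coideal property holds exactly when the shift of the second tensor factor is anti-dominant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
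\tableofcontents

\section{Introduction}

\subsection{Background}

The loop presentation of a Yangian has infinitely many relations, and Levendorskii \cite{Le} showed that finitely many of them suffice. Finkelberg, Kamnitzer, Pham, Rybnikov and Weekes \cite{FKPRW} extended this to anti-dominantly shifted Yangians and used it to construct coproducts for all shifts. Finkelberg and Tsymbaliuk \cite{FT} treated the shifted quantum affine algebras $\U_\mu$, and obtained coproducts in type $\mathsf A$. These were recently extended to super type $\mathsf A$ \cite{HLL,LT}. To our knowledge the other finite types have remained open.

Kolb's quantum affine symmetric pairs \cite{Ko} also have loop presentations, due in split type to Baseilhac and Kolb \cite{BK}, Lu and Wang \cite{LW}, and Zhang \cite{Z1}. Lu and Pan extended the loop relations to Kac--Moody type (see \cite[\S1]{ALPV}). The shifted algebras $\Ui_\mu$ were introduced by Li and Prze\'zdziecki (see \cite[\S4.1]{LP}) and by Lu, Wang and Weekes \cite{LWW}. For unshifted twisted Yangians, finite presentations were given by Huang and Lu \cite{HL}.

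The closest earlier work is \cite{LP}. It proves that $\Ui_\mu$ is finitely presented when the type is simply-laced and $\mu$ is anti-dominant. For such $\mu$ in type $\mathsf A$, it also embeds central reductions of $\Ui_\mu$ into $\U_\mu$ and proves a graded coideal property. Appel, Li, Prze\'zdziecki and Vlaar \cite{ALPV} allow arbitrary shifts, but they use the topological Drinfeld coproduct, and their maps take values in a completion of $\U_\mu$.

\subsection{Main results}

All symmetric pairs below are split. Our main theorem removes both hypotheses from \cite[Theorem A]{LP}, apart from one Cartan type.

\begin{maintheorem}\label{A}
Let the Cartan matrix be symmetrizable, with no connected component of type $\mathsf A_1^{(1)}$. For every shift $\mu$, the algebra $\Ui_\mu$ is presented by finitely many of its loop generators and an explicit finite set of its loop relations.
\end{maintheorem}

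The relations are listed in Theorem \ref{thm:lev}. The next two results involve no completions.

\begin{maintheorem}\label{B}
In every finite type and for every shift $\mu$, there is an injective homomorphism $\iota_\mu\colon\Ui_\mu\to\U_\mu$, and $\Ui_\mu$ satisfies a PBW theorem.
\end{maintheorem}

\begin{maintheorem}\label{C}
In every finite type and for all shifts $\mu_1,\mu_2$, the Drinfeld--Jimbo coproduct extends to a homomorphism $\Delta_{\mu_1,\mu_2}\colon\U_{\mu_1+\mu_2}\to\U_{\mu_1}\otimes\U_{\mu_2}$. The inclusion
\[
\Delta_{\mu_1,\mu_2}\,\iota_{\mu_1+\mu_2}(\Ui_{\mu_1+\mu_2})\subseteq\U_{\mu_1}\otimes\iota_{\mu_2}(\Ui_{\mu_2})
\]
holds if and only if $\mu_2$ is anti-dominant.
\end{maintheorem}

Theorem \ref{B} is proved as Theorem \ref{thm:emb}, and Theorem \ref{C} as Theorems \ref{thm:cop} and \ref{thm:coideal}.

\subsection{Techniques}

As in \cite{Le,FT,LP}, the proof of Theorem \ref{A} computes a commutator of imaginary modes in two ways. As in \cite[\S3]{LP}, it also uses a cubic identity in a free algebra. We test relations against symmetric Laurent polynomials. Each inductive step then has a single obstruction, whatever the sign of the shift. The Serre relations are written by means of a normal ordering, which is a loop version of the star product of Kolb and Yakimov \cite{KY}.

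Theorems \ref{B} and \ref{C} do not use Theorem \ref{A}. We show that Kolb's embedding and the unshifted coproduct are given by formulae in generating series that make sense for every shift. This follows from their behaviour under braid group translations, which is governed by partial quasi K-matrices \cite{DK,WZ,Z2} and partial R-matrices. We then pass between shifts by shift homomorphisms, as in \cite{FKPRW,FT}, and by specialization, as in \cite[\S7.2]{LP}. The leading term argument for injectivity follows \cite[\S7.3]{LP}.

\subsection{Perspectives}

We do not treat quasi-split pairs, and we do not decide whether $\Ui_\mu$ is finitely presented in type $\mathsf A_1^{(1)}$. Our formulae for $\iota_\mu$ are less explicit than the type $\mathsf A$ formulae of \cite{LP}. Outside simply-laced type we have not compared our Serre relations term by term with those of Lu and Pan. In finite type, Remark \ref{rem:serre} shows that they are forced.

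\section{Shifted quantum affine symmetric pair algebras}

\subsection{Conventions}

We work over $\kk=\mathbb C(q)$. Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with $I$ finite and $b_{ij}=d_ia_{ij}$ symmetric. Put $q_i=q^{d_i}$, and let $[n]_i$ and $\qb nr_i$ be the balanced $q_i$-integers and binomials. A \emph{shift} is an element $\mu\in\Z^I$. We write $\nu\preceq\mu$ if $\nu_i\le\mu_i$ for all $i$, and call $\mu$ \emph{anti-dominant} if $\mu\preceq0$. Set
\[
\{m\}=q^m-q^{-m},\quad u_m(z)=z^m-z^{-m},\quad u=u_1,\quad c(z)=z+z^{-1},\quad\delta(z)=\sum_{k\in\Z}z^k .
\]
The function $g_{ij}(z)=(q^{b_{ij}}z-1)/(z-q^{b_{ij}})$ satisfies
\begin{equation}\label{g}
g_{ij}(z)g_{ij}(z^{-1})=1,\qquad (z-q^{b_{ij}}w)\,g_{ij}(z/w)=q^{b_{ij}}z-w .
\end{equation}
For a formal series $F$ and a Laurent polynomial $f$, let $F[f]$ be the constant term of $fF$. An identity $F=F'$ \emph{holds on $f$} if $F[f]=F'[f]$.

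\subsection{Quadratic relations}

Consider the series
\begin{equation}\label{series}
A_i(z)=\sum_{r\in\Z}A_{i,r}z^{-r},\qquad
\Theta_i(z)=\sum_{m\ge-\mu_i}\Theta_{i,m}z^{-m}=\frac{\KK_i}{\{d_i\}}z^{\mu_i}\exp\sum_{m\ge1}H_{i,m}z^{-m}.
\end{equation}
With $b=b_{ij}$, put
\begin{align*}
Y_{ij}(z,w)&=(c(z)-c(q^bw))\,\Theta_i(z)A_j(w)-(c(z)-c(q^{-b}w))\,A_j(w)\Theta_i(z),\\
E_{ij}(z,w)&=(z-q^bw)A_i(z)A_j(w)+(w-q^bz)A_j(w)A_i(z).
\end{align*}
Let $\cQ_\mu$ be generated by the $A_{i,r}$, the $H_{i,m}$ and central elements $\KK_i^{\pm1}$, subject to
\begin{gather}
[\Theta_i(z),\Theta_j(w)]=0,\tag{Q1}\label{Q1}\\
Y_{ij}(z,w)=0,\tag{Q2}\label{Q2}\\
E_{ij}(z,w)=-\delta_{ij}\delta(zw)\bigl(u(z)\Theta_i(z)+u(w)\Theta_i(w)\bigr).\tag{Q3}\label{Q3}
\end{gather}
Expanding in $z^{-1}$, relation \eqref{Q2} becomes
\begin{equation}\label{TA}
\Theta_i(z)A_j(w)=g_{ij}(z/w)\,g_{ij}(1/zw)\,A_j(w)\Theta_i(z).
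\end{equation}
Taking logarithms, it is also equivalent to
\begin{equation}\label{HA}
[H_{i,m},A_j(w)]=\tfrac{\{mb_{ij}\}}{m}\,u_m(w)A_j(w)\qquad(m\ge1).
\end{equation}

\begin{rem}
Our variable $z$ is the inverse of the one in \cite{LP}, and we have set the central element $\mathfrak C$ of \cite{LP} equal to $1$. This loses nothing in Theorem \ref{A}. The algebra with $\mathfrak C$ is graded by $\deg A_{i,r}=r$, $\deg\Theta_{i,m}=m$, $\deg\mathfrak C=2$, and a homogeneous element vanishes if it vanishes modulo $\mathfrak C-1$. So our presentation lifts once powers of $\mathfrak C$ are inserted to make it homogeneous. Other complex values of $\mathfrak C$ reduce to $1$ by rescaling.
\end{rem}

\subsection{Normal ordering}

Let $E^X_{ij}$ denote $E_{ij}$ with $A$ replaced by $X$. Let $\cX$ be generated by the coefficients of series $X_i(z)=\sum_rX_{i,r}z^{-r}$, subject to $E^X_{ij}=0$. The polynomial algebra $\cH=\kk[\KK_i^{\pm1},H_{i,m}]$ acts on $\cX$ by \eqref{HA}, so we can form $\cX\rtimes\cH$, with the $\KK_i$ central. On this space let $X_i$ and $\Theta_i$ act by left multiplication. Define operators $X^*_i(z)$ by $X_i^*(z)\cH=0$ and
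\begin{equation}\label{wick}
X^*_i(z)X_j(w)=g_{ij}(z/w)X_j(w)X^*_i(z)+\delta_{ij}\delta(zw)\,\eta_i(z)\Theta_i(z),\qquad
\eta_i(z)=\frac{-u(z)}{z-q_i^2z^{-1}},
\end{equation}
where $g_{ij}$ and $\eta_i$ are expanded in $z^{-1}$.

\begin{lem}\label{lem:wick}
The operators $X_i^*(z)$ are well defined, and $A_i=X_i+X_i^*$ gives an action of $\cQ_\mu$. The map $\varpi\colon\cQ_\mu\to\cX\rtimes\cH$, $a\mapsto a\cdot1$, is an isomorphism of $\cH$-bimodules.
\end{lem}

\begin{proof}
First define $X_i^*(z)$ with a free algebra in place of $\cX$. It sends every vector to a Laurent series in $z^{-1}$. Commuting \eqref{wick} with $H_{k,m}$ and using $u_m(z^{-1})=-u_m(z)$, we see that $X^*$ satisfies \eqref{HA}, and hence \eqref{TA}, in place of $A$.

Move $X_i^*(z)$ to the right through $E^X_{jk}(w,v)$. Terms containing $\delta(zw)$ arise if $j=i$. With $b=b_{ik}$, their sum is $\delta(zw)\eta_i(z)$ times
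\[
(w-q^bv)\Theta_i(z)X_k(v)+(v-q^bw)g_{ik}(z/v)X_k(v)\Theta_i(z).
\]
This vanishes at $w=z^{-1}$ by \eqref{g} and \eqref{TA}. The terms containing $\delta(zv)$ cancel in the same way. So $X_i^*(z)$ descends to $\cX\rtimes\cH$.

Next move $X_k(v)$ to the left through $E^{X^*}_{ij}(z,w)$. With $b=b_{ij}$, the terms containing $\delta(wv)$ add up to a multiple of
\[
(z-q^bw)X^*_i(z)\Theta_j(w)+(w-q^bz)g_{ij}(zw)\Theta_j(w)X_i^*(z),
\]
which again vanishes by \eqref{g} and \eqref{TA}. The same holds for $\delta(zv)$. As $E_{ij}^{X^*}$ kills $\cH$, it is zero. Finally, \eqref{wick} gives
\[
(z-q^bw)X_i^*(z)X_j(w)+(w-q^bz)X_j(w)X_i^*(z)=-\delta_{ij}\delta(zw)u(z)\Theta_i(z).
\]
Adding this identity to its image under $(i,z)\leftrightarrow(j,w)$ proves \eqref{Q3}.

The action commutes with right multiplication by $\cH$, so $\varpi$ is a bimodule map. Filter $\cQ_\mu$ by the number of factors $A$. There is a surjection $\cX\rtimes\cH\to\operatorname{gr}\cQ_\mu$, and its composite with $\operatorname{gr}\varpi$ is the identity. Hence $\varpi$ is bijective.
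\end{proof}

Let $W\colon\cX\to\cQ_\mu$ be the restriction of $\varpi^{-1}$. It commutes with every $\ad H_{i,m}$. It replaces $X$ by $A$ and adds shorter terms, preserving the parity of the number of factors of each colour.

\subsection{Serre relations}

For $i\ne j$ and $n=1-a_{ij}$, put
\[
S_{ij}=\sum_{r=0}^n(-1)^r\qb nr_i\,X_i(z_1)\cdots X_i(z_r)X_j(w)X_i(z_{r+1})\cdots X_i(z_n).
\]

\begin{defi}
The algebra $\Ui_\mu$ is the quotient of $\cQ_\mu$ by the relations $W(S_{ij}[f])=0$, for $i\neq j$ and all Laurent polynomials $f(z_1,\dots,z_n,w)$ symmetric in the $z_a$.
\end{defi}

In simply-laced type this is the algebra of \cite{LP}. For $a_{ij}=0$ the relation says that $A_i(z)$ and $A_j(w)$ commute. For $a_{ij}=-1$, apply $\varpi$ to the words $A_iA_iA_j$, $A_iA_jA_i$ and $A_jA_iA_i$. By \eqref{wick} and \eqref{TA}, the shorter term is $\delta(z_1z_2)\eta_i(z_1)\Theta_i(z_1)X_j(w)$ multiplied by $1$, $g_{ij}(z_1w)$ and $g_{ij}(z_1w)g_{ij}(w/z_1)$ respectively. Summing, the relation becomes
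\[
S^A_{ij}[f]=-(1-q_i^{-2})\Bigl(\frac{u(z)}{c(z)-c(q_iw)}\,\Theta_i(z)A_j(w)\Bigr)\bigl[f(z,z^{-1},w)\bigr],
\]
where $S^A_{ij}$ has $A$ in place of $X$ and the fraction is expanded in $z^{-1}$. This is the $\imath$Drinfeld--Serre relation in the expanded form of \cite[\S4.1.3]{LP}, after $\Theta_i$ is moved to the left by \eqref{TA}.

\subsection{Levendorskii presentation}

Put $M_i=\mu_i+|\mu_i|+2$, so that $M_i=2$ when $\mu_i\le0$. Take generators
\begin{equation}\label{gens}
A_{i,0},\quad A_{i,-1},\quad H_{i,m}\ (1\le m\le M_i),\quad\KK_i^{\pm1}\ \text{(central)}\qquad(i\in I).
\end{equation}
Define $\Theta_{i,m}$ for $m\le|\mu_i|+2$ by \eqref{series}. Define the remaining $A_{i,r}$ by the recursion
\[
[H_{i,1},A_{i,r}]=\{2d_i\}(A_{i,r+1}-A_{i,r-1}).
\]

\begin{thm}\label{thm:lev}
Suppose that no connected component of the Cartan matrix has type $\mathsf A_1^{(1)}$. For every $\mu$, the algebra $\Ui_\mu$ is presented by the generators \eqref{gens} and the following relations:
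\begin{itemize}
\item[(L1)] the generators $H_{i,m}$ commute with each other;
\item[(L2)] \eqref{HA} on $1$ and $w^{-1}$, for $m\le M_i$ and all $i,j$;
\item[(L3)] \eqref{Q3} for $i\ne j$, on $z^rw^s$ with $r,s\in\{0,-1\}$;
\item[(L4)] \eqref{Q3} for $i=j$, on $zw$, on $(zw)^{-2}$, and on $z^k$ and $z^{k-1}w^{-1}$ for $0\le k\le|\mu_i|+1$;
\item[(L5)] $W(S_{ij}[1])=W(S_{ij}[w^{-1}])=0$ for $i\ne j$.
\end{itemize}
\end{thm}

We will see that (L1)--(L4) present $\cQ_\mu$, so (L5) consists of relations among the generators \eqref{gens}. If $\mu_i<0$, then (L5) is the ordinary quantum Serre relation for the pairs $(A_{i,0},A_{j,0})$ and $(A_{i,0},A_{j,-1})$.

\section{Proof of the Levendorskii presentation}

\subsection{Preliminaries}

Let $\mathbb V$ be the algebra with generators \eqref{gens} and relations (L1)--(L4). For $m>|\mu_i|+2$, define $\Theta_{i,m}\in\mathbb V$ recursively by requiring \eqref{Q3}, with $i=j$, to hold on $z^{m-1}$. It then holds on $z^k$ for all $k\ge0$. Define all the $H_{i,m}$ by taking the logarithm in \eqref{series}, which requires no commutativity. The natural map $\mathbb V\to\cQ_\mu$ sends these elements to their namesakes. To show that it is an isomorphism, we must prove \eqref{Q1}--\eqref{Q3} in $\mathbb V$.

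Let $m\le M_i$. The operator $\ad H_{j,1}$ kills $H_{i,m}$ and multiplies $A_j(w)$ by $\{2d_j\}u(w)$. So the set of $f$ on which \eqref{HA} holds is a $\kk[u(w)]$-module. Since $1$ and $w^{-1}$ generate $\kk[w^{\pm1}]$ over $\kk[u(w)]$, relation \eqref{HA} holds in full for $m\le M_i$.

\begin{lem}\label{lem:log}
In $\mathbb V$, we have $Y_{ij}[z^kw^l]=0$ for all $k\le n$ and all $l$ if and only if \eqref{HA} holds for all $m\le n+1+\mu_i$.
\end{lem}

\begin{proof}
We have $c(z)-c(q^bw)=z(1+O(z^{-1}))$. So the first condition says that conjugation by $\exp\sum_m H_{i,m}z^{-m}$ multiplies $A_j(w)$ by $g_{ij}(z/w)g_{ij}(1/zw)$, modulo $z^{-n-2-\mu_i}$. The logarithm of this factor is $\sum_m\frac{\{mb_{ij}\}}mu_m(w)z^{-m}$, and $\operatorname{Ad}\exp=\exp\ad$.
\end{proof}

In particular,
\begin{equation}\label{low}
Y_{ij}[z^kw^l]=0\qquad(k\le0,\ l\in\Z).
\end{equation}

\subsection{Rank one}

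Fix a vertex, drop it from the notation, and put $\tau=q^{2d}$. Write $e=z+w$ and $y=zw$. Let $\Lambda_n$ consist of the elements of $\kk[e,y^{\pm1}]$ of degree at most $n$ in $e$. Both sides of \eqref{Q3} are symmetric, so it suffices to test on symmetric $f$, where the relation reads
\begin{equation}\label{Q3s}
E[f]=-2\,\Theta[u(z)f(z,z^{-1})].
\end{equation}
Let $(\mathtt B_n)$ be the statement that \eqref{Q3s} holds on $\Lambda_n$. We know \eqref{Q3s} on each $z^k+w^k$. Hence $(\mathtt B_n)$ is equivalent to $E[(y-1)\Lambda_n]=0$.

Whenever \eqref{HA} is known for $H_a$, we have
\begin{equation}\label{HE}
[H_a,E[f]]=\tfrac{\{2da\}}a\,E[\partial_af],\qquad\partial_a=u_a(z)+u_a(w)=(1-y^{-a})(z^a+w^a).
\end{equation}
In particular, the kernel of $f\mapsto E[f]$ is stable under multiplication by $\partial_1$ and $\partial_2$.

\begin{lem}
$(\mathtt B_0)$ holds.
\end{lem}

\begin{proof}
By (L4), the kernel contains $(y-1)y^l$ for $l=-2,-1,0$. The identity
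\[
(y+1)\partial_1^2-(y-1)\partial_2=2(y^2-y-1+y^{-1})
\]
expresses $y^{l+2}$, and also $y^{l-1}$, through the other three of $y^{l-1},y^l,y^{l+1},y^{l+2}$ over $\kk[\partial_1,\partial_2]$. So the kernel contains $(y-1)y^l$ for all $l$.
\end{proof}

\begin{lem}\label{lem:cubic}
$(\mathtt B_n)$ implies \eqref{HA} for $m\le n+1+\mu$.
\end{lem}

\begin{proof}
Put $\zeta_{ab}=z_a-\tau z_b$ and $T_{abc}=\zeta_{ab}\zeta_{ac}\zeta_{bc}A(z_a)A(z_b)A(z_c)$. Then
\[
\zeta_{13}\zeta_{23}E(z_1,z_2)A(z_3)-\zeta_{31}\zeta_{32}A(z_3)E(z_1,z_2)=T_{123}+T_{213}-T_{312}-T_{321}.
\]
The right side vanishes on every function symmetric in $z_1,z_2,z_3$. Take $(z_1+z_2+z_3)^k(z_1z_2z_3)^l$ with $0\le k\le n-1$. On the left, $E$ is then evaluated on elements of $\Lambda_n$, so \eqref{Q3s} applies. At $(z_1,z_2,z_3)=(z,z^{-1},w)$ we have
\[
\zeta_{13}\zeta_{23}=-\tau w\,(c(z)-c(\tau w)),\qquad\zeta_{31}\zeta_{32}=-\tau w\,(c(z)-c(\tau^{-1}w)).
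\]
Therefore $Y[u(z)(c(z)+w)^kw^{l+1}]=0$. Induction on $k$ gives $Y[u(z)c(z)^kw^l]=0$ for $k\le n-1$ and all $l$. The top term of $u(z)c(z)^k$ is $z^{k+1}$, so \eqref{low} and Lemma \ref{lem:log} finish the proof.
\end{proof}

\begin{lem}\label{lem:step}
Assume $(\mathtt B_n)$ and put $N=n+1+\mu$. Then $[H_a,H_b]=0$ for $a+b\le N$, and $(\mathtt B_{n+1})$ holds.
\end{lem}

\begin{proof}
Put $\xi=E[(y-1)e^{n+1}]$. Multiplying $(y-1)\Lambda_n$ by $\partial_1=(1-y^{-1})e$ shows that $E$ vanishes on $(y-1)^2\Lambda_{n+1}$. Hence
\begin{equation}\label{xi}
E[f]=\psi'(1)\,\xi\qquad\text{if } f\in(y-1)\Lambda_{n+1}\text{ and } f\equiv\psi(y)e^{n+1}\bmod\Lambda_n .
\end{equation}
So $(\mathtt B_{n+1})$ is equivalent to $\xi=0$. For $a\le N$, Lemma \ref{lem:cubic} allows us to use \eqref{HE}, and \eqref{xi} gives
\begin{equation}\label{Ht}
[H_a,E[e^k]]=\begin{cases}0&\text{if }a+k\le n,\\ \{2da\}\,\xi&\text{if }a+k=n+1.\end{cases}
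\end{equation}
Let $\theta=\Theta_{-\mu}$, a central unit. For $\max(\mu,0)<b\le N$, relation \eqref{Q3s} on $e^{b-\mu-1}$ gives
\begin{equation}\label{Hb}
H_b=-\tfrac12\theta^{-1}E[e^{b-\mu-1}]+\text{a polynomial in }\theta^{\pm1},H_1,\dots,H_{b-1}.
\end{equation}
We prove the first claim by induction on $a+b$. If $a,b\le\mu$, it is part of (L1). Otherwise we may assume $b>\mu$, and it follows from \eqref{Ht} and \eqref{Hb}.

If $n\le|\mu|$, then (L4) gives $E[(1-y^{-1})(z^{n+1}+w^{n+1})]=0$, so $\xi=0$ by \eqref{xi}. If $n>|\mu|$, then $N+1\ge2\max(\mu,0)+2$. So we can choose $a,b>\max(\mu,0)$ with $a+b=N+1$. By \eqref{Ht}, \eqref{Hb} and the first claim,
\[
[H_a,H_b]=-\tfrac12\theta^{-1}\{2da\}\,\xi,\qquad[H_b,H_a]=-\tfrac12\theta^{-1}\{2db\}\,\xi .
\]
Adding these gives $(\{2da\}+\{2db\})\,\xi=0$, so $\xi=0$.
\end{proof}

The three lemmas prove \eqref{Q1}--\eqref{Q3} for $i=j$.

\subsection{Mixed relations}\label{ss:mixed}

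Let $i\ne j$ and $b=b_{ij}$. The columns $(\{b_{ki}\})_k$ and $(\{b_{kj}\})_k$ are linearly independent. Indeed, the minor $\{2d_i\}\{2d_j\}-\{b\}^2$ vanishes only if $a_{ij}=a_{ji}=-2$. In that case dependent columns must be negatives of each other. This forces $b_{ki}=b_{kj}=0$ for all $k\neq i,j$, so $\{i,j\}$ is a component of type $\mathsf A_1^{(1)}$. Consequently there are linear combinations $H',H''$ of the $H_{k,1}$ with
\begin{equation}\label{dual}
[H',A_i(z)]=u(z)A_i(z),\quad[H'',A_j(w)]=u(w)A_j(w),\quad[H',A_j(w)]=[H'',A_i(z)]=0 .
\end{equation}
So the kernel of $f\mapsto E_{ij}[f]$ is a $\kk[u(z),u(w)]$-module, and (L3) implies $E_{ij}=0$.

Applying $E_{ij}=0$ twice gives
\[
(z_1-q^bw)(z_2-q^bw)E_{ii}(z_1,z_2)A_j(w)=(w-q^bz_1)(w-q^bz_2)A_j(w)E_{ii}(z_1,z_2).
\]
Substituting \eqref{Q3s} as in Lemma \ref{lem:cubic}, we get $Y_{ij}[u(z)c(z)^kw^l]=0$ for all $k\ge0$ and all $l$. With \eqref{low}, this proves \eqref{Q2}.

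Now $[H_{i,a},E_{jj}[f]]$ is a multiple of $E_{jj}[\partial_af]$. This is zero by \eqref{Q3s}, as $y-1$ divides $\partial_a$. Induction on the sum of the two modes, using (L1) and \eqref{Hb} as in Lemma \ref{lem:step}, gives \eqref{Q1}. Thus $\mathbb V\cong\cQ_\mu$.

\subsection{Serre relations}

The next lemma is dual to the familiar wheel conditions for shuffle algebras (see \cite{NT}). We give a direct proof.

\begin{lem}\label{lem:wheel}
The element $S_{ij}[f]\in\cX$ depends only on $f(q_i^{n-1}w,q_i^{n-3}w,\dots,q_i^{1-n}w,w)$.
\end{lem}

\begin{proof}
Put $t=q_i$, $\tau=t^2$ and $\kappa=t^{1-n}=q^{b_{ij}}$. Fix $f$ symmetric in the $z_a$. Let $\langle F\rangle_r$ be the $r$-th word in $S_{ij}$, without its coefficient, evaluated on $Ff$. The relations of $\cX$ say that
\begin{itemize}
\item[(a)] $\langle(z_a-\tau z_{a+1})F\rangle_r=0$ if $a\ne r$ and $F$ is symmetric in $z_a,z_{a+1}$;
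\item[(b)] $\langle(z_r-\kappa w)F\rangle_r=\langle(\kappa z_r-w)F\rangle_{r-1}$ for all $F$.
\end{itemize}
With an auxiliary variable $v$, put
\[
\Pi_r=\prod_{a<r}(1-vz_a)\prod_{a>r}(1-\tau vz_a),\qquad\Sigma_r=\prod_{a\le r}(1-vz_a)\prod_{a>r}(1-\tau vz_a).
\]
By (a), the square-free monomials of degree $k$ in $z_1,\dots,z_r$ are proportional inside $\langle\ \rangle_r$. Their ratios sum to Gaussian binomials, so the elementary symmetric polynomials satisfy
\[
(1-\tau^k)e_k(z_1,\dots,z_r)\equiv(1-\tau^r)z_re_{k-1}(z_1,\dots,z_{r-1}).
\]
The same holds for $z_n,\dots,z_{r+1}$, with $\tau^{-1}$ in place of $\tau$. In generating form,
\[
\langle\Sigma_0-\Sigma_r\rangle_r=(1-\tau^r)\langle vz_r\Pi_r\rangle_r,\qquad
\langle\Sigma_n-\Sigma_r\rangle_r=(1-\tau^{r-n})\langle\tau vz_{r+1}\Pi_{r+1}\rangle_r .
\]
Let $\rho_r$ be the common value in (b) for $F=v\Pi_r$, and put $\rho_0=\rho_{n+1}=0$. Since $\Sigma_r=(1-vz_r)\Pi_r=(1-\tau vz_{r+1})\Pi_{r+1}$, we obtain, for $0\le r\le n$,
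\begin{align*}
(1-\tau^r)\rho_r&=\bigl\langle(1-t^{1-n}vw)\Sigma_0-(1-\tau^r\kappa vw)\Sigma_r\bigr\rangle_r,\\
t^{n+1}(1-\tau^{r-n})\rho_{r+1}&=\bigl\langle(1-t^{n+1}vw)\Sigma_n-(1-\tau^r\kappa vw)\Sigma_r\bigr\rangle_r .
\end{align*}
Subtract, multiply by $(-1)^r\qb nr_i$ and sum over $r$. The left sides cancel because $\qb nr_i[r]_i=\qb n{r-1}_i[n-r+1]_i$. Hence $S_{ij}[\Xi f]=0$, where
\[
\Xi=(1-t^{1-n}vw)\Sigma_0-(1-t^{n+1}vw)\Sigma_n .
\]
For $1\le k\le n$, the coefficient of $v^k$ in $\Xi$ is a nonzero multiple of $[k]_ie_k-[n+1-k]_iwe_{k-1}$. These elements generate the same ideal as the $e_k-\qb nk_iw^k$, and that ideal is the kernel of the stated specialization.
\end{proof}

So $f\mapsto W(S_{ij}[f])$ factors through $\kk[w^{\pm1}]$, and $\ad H''$ acts there as multiplication by $u(w)$. Therefore (L5) implies all the Serre relations. This proves Theorem \ref{thm:lev}.\qed

\section{Shifted quantum affine algebras}

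From now on the Cartan matrix has finite type. We may assume that it is the Cartan matrix of a simple Lie algebra $\mathfrak g$, with root lattice $\mathsf Q$ and positive cone $\mathsf Q_+$.

\subsection{Series definition}

The algebra $\U_\mu$ of \cite[\S5]{FT} is generated by the coefficients of
\[
x_i^\pm(z)=\sum_{r\in\Z}x^\pm_{i,r}z^r,\qquad\phi_i^+(z)=\sum_{r\ge0}\phi^+_{i,r}z^r,\qquad\phi_i^-(z)=\sum_{r\le\mu_i}\phi^-_{i,r}z^r,
\]
and by the inverses of $K_{i,+}=\phi^+_{i,0}$ and $K_{i,-}=\phi^-_{i,\mu_i}$. The $\phi$'s commute, the $x^+$'s and the $x^-$'s satisfy the Drinfeld--Serre relations, and
\begin{gather*}
\phi_i^\epsilon(z)x_j^\pm(w)=g_{ij}(z/w)^{\mp1}x_j^\pm(w)\phi_i^\epsilon(z),\qquad
[x_i^+(z),x_j^-(w)]=\tfrac{\delta_{ij}}{\{d_i\}}\delta(z/w)\bigl(\phi_i^+(z)-\phi_i^-(z)\bigr),\\
(z-q^{\mp b_{ij}}w)x_i^\pm(z)x_j^\pm(w)=(q^{\mp b_{ij}}z-w)x_j^\pm(w)x_i^\pm(z).
\end{gather*}
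As usual, $h_{i,\pm m}$ denote the suitably normalized coefficients of $\log\phi_i^\pm$. We use two known facts.

\begin{itemize}
\item[(F1)] Multiplication gives $\U_\mu\cong\U^+\otimes\U^0_\mu\otimes\U^-$, and likewise in the opposite order. Here $\U^0_\mu=\kk[K_{i,+}^{\pm1},K_{i,-}^{\pm1},h_{i,m}]$. The halves $\U^\pm$ are independent of $\mu$ and are presented by their quadratic and Serre relations \cite[Proposition 5.1]{FT}.
\item[(F2)] The halves embed in shuffle algebras \cite{NT}. An element of weight $\pm\sum_j\beta_j\alpha_j$ becomes a rational function in $\beta_j$ variables of colour $j$, for each $j$. The derivation $x^\pm_{j,r}\mapsto x^\pm_{j,r+m}$ becomes multiplication by the $m$-th power sum of the variables of colour $j$.
\end{itemize}

The algebra $\U_\mu$ is graded by weight in $\mathsf Q$, and by loop degree (the second index). The \emph{lowest term} of a nonzero element is its nonzero component of least height. There are two further $\mathsf Q$-gradings $\deg^\pm$, in which $x_i^\pm$, $\phi_i^+$ and $\phi_i^-$ have degree $\alpha_i$, while $x_i^\mp$ has degree $0$. The difference $\deg^+-\deg^-$ is the weight.

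Let $\bU=\U_0/(K_{i,+}K_{i,-}-1)$ be the quantum loop algebra. Since $K_{i,+}K_{i,-}$ is a central unit of degree $2\alpha_i$, an identity in $\U_0$ that is homogeneous for $\deg^+$ or for $\deg^-$ holds as soon as it holds in $\bU$.

\subsection{Shift homomorphisms}\label{ss:shift}

Let $\nu\preceq\mu$, and let $p=(p_i)$ be polynomials with $\deg p_i=\mu_i-\nu_i$ and $p_i(0)\neq0$. The homomorphism $\sigma_p^\pm\colon\U_\mu\to\U_\nu$ multiplies $x_i^\pm(z)$, $\phi_i^+(z)$ and $\phi_i^-(z)$ by $p_i(z)$, and fixes $x_i^\mp(z)$. It is injective by (F1) and (F2).

Let $\cU_\mu\subset\U_\mu$ be generated by the coefficients of the series, without the inverses. For $a\in\cU_\mu$, the element $\sigma^-_p(a)$ is a polynomial function of the coefficients of $p$. The admissible $p$ are Zariski dense, so we may evaluate at $p_i=1$. This gives a homomorphism
\[
\pi\colon\cU_\mu\to\cU_\nu,\qquad x_i^\pm(z)\mapsto x_i^\pm(z),\quad\phi_i^\pm(z)\mapsto\phi_i^\pm(z).
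\]
Moreover, $\pi(a)$ lies in the linear span of the elements $\sigma_p^-(a)$.

\subsection{Unshifted case}

By \cite{Be,Da}, $\bU$ is the level zero quotient of $U_q(\widehat{\mathfrak g})$. Denote the Chevalley generators by $E_k,F_k,K_k$ for $k\in I\sqcup\{0\}$, with $E_i=x^+_{i,0}$ and $F_i=x^-_{i,0}$. We use the coproduct
\[
\Delta E_k=E_k\otimes K_k+1\otimes E_k,\qquad\Delta F_k=F_k\otimes1+K_k^{-1}\otimes F_k .
\]
Kolb's generators $B_k=F_k-q_k^{-2}E_kK_k^{-1}$ satisfy $\Delta B_k=B_k\otimes1+K_k^{-1}\otimes B_k$. Let $T_k$ be Lusztig's automorphism $T''_{k,1}$. Let $\mathbf T_k$ be the relative braid symmetry of the subalgebra generated by the $B_k$; with these parameters it fixes $B_k$.

Let $\st_j$ be the automorphism of $\bU$ that sends $x^\pm_{i,r}$ to $x^\pm_{i,r\pm\delta_{ij}}$ and fixes the $\phi$'s. We use the following published results, in which $o(i)=\pm1$ alternates along the Dynkin diagram and $\omega_j$ is a fundamental translation.

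\begin{itemize}
\item[(K1)] $T_{\omega_j}^{-1}$ is $\st_j$ composed with the sign change $x_j^\pm\mapsto o(j)x_j^\pm$ \cite{Be}.
\item[(K2)] There is a homomorphism $\bar\iota$ from $\cQ_0$ onto the subalgebra of $\bU$ generated by the $B_k$, with $\KK_i\mapsto1$ and $A_{i,r}\mapsto o(i)^r\mathbf T_{\omega_i}^{-r}(B_i)$. The latter element is fixed by $\mathbf T_{\omega_j}$ for $j\ne i$. See \cite{LW} and \cite[\S3.1]{Z1}; the series $\Theta_i$ used there differs from ours by a scalar series.
\item[(K3)] There are power series $\Upsilon_k$ in $E_k^2$ and $L_k$ in $E_k\otimes F_k$, with constant term $1$, such that
\[
\mathbf T_k^{-1}(a)\,\Upsilon_k=\Upsilon_k\,T_k^{-1}(a),\qquad\Delta(T_k^{-1}a')\,L_k=L_k\,(T_k^{-1}\otimes T_k^{-1})\Delta(a')
\]
for all $a$ in Kolb's subalgebra and all $a'\in U_q(\widehat{\mathfrak g})$. The first identity is \cite[Theorem A]{Z2} at the distinguished parameters (see \cite[\S9.4]{WZ}). The second is \cite[37.3.2]{Lus}.
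\item[(K4)] Let $s_{k_1}\cdots s_{k_l}$ be a reduced word for $\omega_j$, up to a diagram automorphism on the left. The elements $T_{k_l}^{-1}\cdots T_{k_{a+1}}^{-1}(E_{k_a})$ lie in $\U^+$, and their analogues with $F$ lie in $\U^-$; see \cite[\S9]{Da} and \cite[40.2.1]{Lus}. The corresponding roots are $\alpha+m\delta$, with $\alpha$ a positive root of $\mathfrak g$ and $0\le m<\langle\omega_j,\alpha\rangle$. The first of these elements is $E_j$.
\end{itemize}

We treat $\bar\iota$ and $\Delta$ in parallel, using the following notation.
\[
\begin{array}{l|lllll}
&\cA&\cN&\sa_{i,r}&\sh&D\\\hline
\text{Case }\imath&\bU&\U^+&\bar\iota(A_{i,r})&\bar\iota(H_{i,m})&D_{i,m}\\
\text{Case }\Delta&\bU\otimes\bU&\U^+\otimes\U^-&\Delta(x^-_{i,-r})&\Delta(h_{i,m})&h_{i,m}\otimes1+1\otimes h_{i,m}
\end{array}
\]
Here $D_{i,m}$ is defined, in any $\U_\mu$, by
\[
\phi_i^-(z)\phi_i^+(z^{-1})=K_{i,+}K_{i,-}z^{\mu_i}\exp\sum_{m\ge1}D_{i,m}z^{-m}.
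\]
In Case $\Delta$ we identify $\bU$ with $\bU\otimes1$. Weights, heights and loop degrees then refer to the first factor, and $\st_j$ means $\st_j\otimes\st_j$.

Iterate (K3) along a reduced word for $\omega_j$. In each affine weight the resulting sums are finite. By (K4), the product of the transformed $\Upsilon_k$, respectively $L_k$, is an element
\[
\Gamma_j\in1+\prod_{\beta>0}\cN_\beta .
\]
Its part with weights in $\Z\alpha_j$ is $\Upsilon_j$, respectively $L_j$. In Case $\imath$ its weights lie in $2\mathsf Q_+$. Put $\Phi_j=\operatorname{Ad}\Gamma_j\circ\st_j$, acting on the completion of $\cA$ by height. The signs in (K1) and (K2) cancel, so
\begin{equation}\label{Phi}
\Phi_j(\sa_{i,r})=\sa_{i,r+\delta_{ij}},\qquad\Phi_j(\sh)=\sh .
\end{equation}
In Case $\imath$ the second identity follows from the first and \eqref{Q3}.

The element $\sa_{i,0}$ is $B_i$ or $\Delta F_i$. By (K3),
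\[
\Upsilon_i^{-1}B_i\Upsilon_i=F_i-E_iK_i,\qquad L_i^{-1}\Delta(F_i)L_i=F_i\otimes1+K_i\otimes F_i .
\]
Since $\sa_{i,-1}=\st_i^{-1}(\Gamma_i^{-1}\sa_{i,0}\Gamma_i)$, we get
\begin{equation}\label{init}
\sa_{i,0}\in x^-_{i,0}+\cN\phi^-_{i,0},\qquad\sa_{i,-1}\in x^-_{i,1}+\cN\phi^+_{i,0}+(\text{weights outside }\Z\alpha_i).
\end{equation}

\subsection{Series formulae}

The next proposition is the key to Theorems \ref{B} and \ref{C}. In Case $\imath$, part (2) refines the factorization of $\Theta_i$ used by Li and Prze\'zdziecki to define boundary $q$-characters (see \cite[\S1.4]{LP}).

\begin{pro}\label{pro:series}
The following hold in both cases.
\begin{enumerate}
\item There are $P_i^+(z)\in z\,\cN[[z]]$ and $P_i^-(z)\in\cN[[z^{-1}]]$ such that
\[
\sum_r\sa_{i,r}z^{-r}=x_i^-(z)+P_i^+(z)\phi_i^+(z)+P_i^-(z)\phi_i^-(z).
\]
\item We have $\sh-D\in\cN$.
\end{enumerate}
\end{pro}

\begin{proof}
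We use one observation repeatedly. If $Z$ is fixed by $\Phi_j$, then its lowest term is fixed by $\st_j$. On weight $\beta$, the map $\st_j$ changes the loop degree by $\beta_j$. So every weight $\beta$ in the lowest term has $\beta_j=0$.

(1) Drop the index $i$ from the generators, and put
\[
\cM^\pm=\bigoplus_{k\ge0}\cN\phi^\pm_{\pm k},\qquad\cM=\bigoplus_{r\in\Z}\cN x^-_r\oplus\cM^+\oplus\cM^- .
\]
The sums are direct by (F1). The defining relations show that $\cM$ and $\cM^\pm$ are $\cN$-bimodules, stable under the $\st_j$, and that $x^-_r$ commutes with $\cN$ modulo $\cM^++\cM^-$. By \eqref{Phi} and \eqref{init}, we can therefore write
\[
\sa_r=x^-_{-r}+\sum_{k\ge0}P^+_{r,k}\phi^+_k+\sum_{k\ge0}P^-_{r,k}\phi^-_{-k},\qquad P^\pm_{r,k}\in\cN .
\]
Let $\mathsf s$ be the left $\cN$-linear map on $\cM/\cM^-$ that multiplies the series $x^-(z)$ and $\phi^+(z)$ by $z$. Thus $\mathsf sx_r^-=x^-_{r-1}$ and $\mathsf s\phi^+_k=\phi^+_{k-1}$, with $\phi^+_{-1}=0$. The relations that move $x^+$ past these two series can be multiplied by $z$, so $\mathsf s$ is also right $\cN$-linear. It commutes with each $\st_j$, and hence with each $\Phi_j$.

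The element $Z=\mathsf s\sa_{-1}-\sa_0$ of $\cM/\cM^-$ is fixed by $\Phi_j$ for all $j\neq i$. If it were nonzero, its lowest term would have weight in $\Z\alpha_i$. By \eqref{init} it has no such component, so $Z=0$. Applying powers of $\Phi_i$ gives $\mathsf s\sa_r=\sa_{r+1}$ in $\cM/\cM^-$ for all $r$. This says that $P^+_{r,k}$ depends only on $r+k$. By \eqref{init} it vanishes for $r+k\ge0$.

The same argument applies to $\cM/\cM^+$, with multiplication by $z^{-1}$. It shows that $P^-_{r,k}$ depends only on $r-k$ and vanishes for $r-k<0$. So we may take $P^\pm(z)=\sum_rP^\pm_{r,0}z^{-r}$.

Before proving (2), we record a consequence in Case $\Delta$. Let $\Omega$ be the anti-automorphism with $q\mapsto q^{-1}$, $x^\pm_{i,r}\mapsto x^\mp_{i,-r}$ and $\phi^\pm_{i,r}\mapsto\phi^\mp_{i,-r}$. It satisfies $\Delta\Omega=(\Omega\otimes\Omega)\Delta^{\mathrm{op}}$. Applying it to (1) gives
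\begin{equation}\label{xplus}
\Delta x_i^+(z)=1\otimes x_i^+(z)+\sum_\pm(1\otimes\phi_i^\pm(z))R_i^\pm(z),\qquad R_i^\pm(z)\in\cN[[z^{\pm1}]].
\end{equation}
The $R_i^\pm$ have total weight $\alpha_i$, so the lowest term of $\Delta x^+_{i,r}$ is $1\otimes x^+_{i,r}$.

(2) The lowest term $\sh_0$ of $\sh$ is fixed by all the $\st_j$. Apply the loop degree observation to each half in the triangular decomposition of $\cA$. It shows that $\sh_0$ lies in the Cartan part. Taking lowest terms in the formula for $[\sh,\sa_{j,r}]$, we see that $\sh_0-D$ commutes with all $x^-_{j,r}$. In Case $\Delta$ it also commutes with all $1\otimes x^+_{j,r}$, by \eqref{xplus}.

It follows that $\sh_0-D$ is a scalar (compare \cite[\S7.3.1]{LP}). Indeed, view the Cartan part of $\bU$ as the functions on the group with coordinates $K_i$ and $h_{i,m}$. A function commuting with all $x^-_{j,r}$, or with all $x^+_{j,r}$, is invariant under translation by the points $\phi_i^\pm(z)=g_{ij}(z/w)$, for $j\in I$ and $w\in\kk^\times$. These points generate a Zariski dense subgroup, because the matrices $(b_{ij})$ and $(\{mb_{ij}\})$, $m\neq0$, are invertible.

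Since $[D,\cN]\subset\cN$, the class of $\sh-D$ in $\cA/\cN$ is fixed by all the $\Phi_j$. All its components have positive height, so it is zero.
\end{proof}

Because $\ad D$ preserves $\cN$, part (2) can be exponentiated. For suitable series $N_i^\pm(z)\in1+z^{\pm1}\cN[[z^{\pm1}]]$ we obtain
\begin{equation}\label{Delta}
\begin{aligned}
\Delta x_i^-(z)&=x_i^-(z)\otimes1+\textstyle\sum_\pm\widetilde P_i^\pm(z)(\phi_i^\pm(z)\otimes1),\\
\Delta x_i^+(z)&=1\otimes x_i^+(z)+\textstyle\sum_\pm(1\otimes\phi_i^\pm(z))R_i^\pm(z),\\
\Delta\phi_i^\pm(z)&=N_i^\pm(z)\,(\phi_i^\pm(z)\otimes\phi_i^\pm(z)),
\end{aligned}
\end{equation}
where $\widetilde P_i^\pm$ are the series of Case $\Delta$. We keep the notation $P_i^\pm$ for Case $\imath$, where
\begin{equation}\label{iota}
\begin{aligned}
A_i(z)&\mapsto x_i^-(z)+P_i^+(z)\phi_i^+(z)+P_i^-(z)\phi_i^-(z),\\
\Theta_i(z)&\mapsto N_i(z)\,\phi_i^-(z)\phi_i^+(z^{-1}),\qquad N_i(z)\in\{d_i\}^{-1}+z^{-1}\U^+[[z^{-1}]].
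\end{aligned}
\end{equation}
The weights of $P_i^\pm$ lie in $\alpha_i+2\mathsf Q_+$, and those of $N_i$ lie in $2\mathsf Q_+$. The constant term of $P_i^-$ is $-q_i^{-2}x^+_{i,0}$.

The halves $\U^\pm$ do not depend on the shift. So the right sides of \eqref{Delta} and \eqref{iota} make sense for all shifts, and each of their coefficients is a finite sum.

\subsection{Comultiplication}

\begin{thm}\label{thm:cop}
For all $\mu_1,\mu_2$, the formulae \eqref{Delta} define a homomorphism $\Delta_{\mu_1,\mu_2}\colon\U_{\mu_1+\mu_2}\to\U_{\mu_1}\otimes\U_{\mu_2}$. If $\sigma^-_p\colon\U_{\mu_1}\to\U_{\nu_1}$ and $\sigma^+_{p'}\colon\U_{\mu_2}\to\U_{\nu_2}$ are shift homomorphisms, then
\begin{equation}\label{compat}
(\sigma^-_p\otimes\sigma^+_{p'})\circ\Delta_{\mu_1,\mu_2}=\Delta_{\nu_1,\nu_2}\circ\sigma_p^-\sigma^+_{p'} .
\end{equation}
\end{thm}

\begin{proof}
The images of $K_{i,\pm}$ are the units $K_{i,\pm}\otimes K_{i,\pm}$, so only the relations between series need checking. For $\mu_1=\mu_2=0$ they hold in $\bU\otimes\bU$. They are homogeneous for $\deg^-$ on the first factor and $\deg^+$ on the second, so they hold in $\U_0\otimes\U_0$. Applying $\pi\otimes\pi$ proves them for anti-dominant shifts.

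In general, choose anti-dominant $\nu_1\preceq\mu_1$ and $\nu_2\preceq\mu_2$. The map $\sigma_p^-\otimes\sigma^+_{p'}$ fixes $\U^+\otimes\U^-$. So it sends the three series in \eqref{Delta} to their counterparts for $(\nu_1,\nu_2)$, multiplied by $p_i$, $p_i'$ and $p_ip_i'$ respectively. Such multiplication preserves the defining relations. Since $\sigma_p^-\otimes\sigma^+_{p'}$ is injective, the relations hold for $(\mu_1,\mu_2)$. The same computation proves \eqref{compat}.
\end{proof}

\begin{rem}
The family is determined by $\Delta_{0,0}$ and by \eqref{compat} for $p_i,p_i'$ powers of $1-z$. So in type $\mathsf A$ it is the family of \cite[\S10]{FT}. To see this, it suffices by injectivity to consider anti-dominant shifts. Two such maps agree on the Cartan part. Their difference on $x^\pm_{i,r}$ is killed by a polynomial in $\ad\Delta h_{i,1}$ with nonzero constant term. That operator is injective, because $\ad\Delta h_{i,1}$ raises the total loop degree.
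\end{rem}

\section{Coideal realization}

\subsection{Construction and injectivity}

Filter $\Ui_\mu$ by the number of factors $A$. By (F1), the quotient of $\cX$ by the elements $S_{ij}[f]$ is $\U^-$, with $X_{i,r}=x^-_{i,-r}$. Hence there is a surjection
\begin{equation}\label{pbw}
\U^-\rtimes\cH\to\operatorname{gr}\Ui_\mu .
\end{equation}

\begin{thm}\label{thm:emb}
For every $\mu$, the formulae \eqref{iota} define an injective homomorphism $\iota_\mu\colon\Ui_\mu\to\U_\mu$, with $\KK_i\mapsto K_{i,+}K_{i,-}$. The map \eqref{pbw} is an isomorphism.
\end{thm}

\begin{proof}
\emph{Quadratic relations.} For $\mu=0$, relations \eqref{Q1}--\eqref{Q3} hold in $\bU$ by (K2). They are $\deg^-$-homogeneous, so they hold in $\U_0$. Applying $\pi$ proves them for anti-dominant shifts.

The map $\sigma_p^-$ fixes $\U^+$. So it sends the two series in \eqref{iota} to their counterparts for the lower shift, multiplied by $p_i(z)$ and $p_i(z)p_i(z^{-1})$ respectively. Such multiplication preserves \eqref{Q1}--\eqref{Q3}. Injectivity of $\sigma_p^-$ now gives a homomorphism $\iota_\mu\colon\cQ_\mu\to\U_\mu$ for every $\mu$. We also see that
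\begin{equation}\label{sigi}
\sigma_p^-(\operatorname{im}\iota_\mu)\subset\operatorname{im}\iota_\nu .
\end{equation}
The lowest term of $\iota_\mu(A_{i,r})$ is $x^-_{i,-r}$. The lowest term of $\iota_\mu(H_{i,m})$ is $D_{i,m}$ plus a scalar.

\emph{Serre relations.} Take $H',H''$ as in \eqref{dual}, and let $D',D''$ be the same combinations of the $D_{k,1}$. Under the specialization of Lemma \ref{lem:wheel}, $\sum_au(z_a)$ becomes $[n]_iu(w)$. So $W(S_{ij}[f])$ commutes with $H'-[n]_iH''$. If $s=\iota_\mu W(S_{ij}[f])$ is nonzero, its lowest term therefore commutes with $D'-[n]_iD''$.

By (F2), $\ad(D'-[n]_iD'')$ acts on $\U^+_\beta\otimes\U^0_\mu\otimes\U^-_{-\gamma}$ as multiplication by a Laurent polynomial in the shuffle variables. Every variable of colour $j$ occurs in this polynomial. So the action is injective whenever $\beta_j+\gamma_j>0$. By the parity statements after Lemma \ref{lem:wick} and after \eqref{iota}, every weight of $s$ has odd $\alpha_j$-coefficient. Hence $s=0$.

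\emph{Injectivity.} The $k$-th filtered piece of $\Ui_\mu$ maps into heights at least $-k$. Taking the component of height $-k$ gives a map $\operatorname{gr}\Ui_\mu\to\U_\mu$. Its composite with \eqref{pbw} is the identity on $\U^-$, and sends $\KK_i$ to $K_{i,+}K_{i,-}$ and $H_{i,m}$ to $D_{i,m}$ plus a scalar. This composite is injective by (F1), and both claims follow.
\end{proof}

Let $\mathcal D\subset\U^0_\mu$ be generated by the $(K_{i,+}K_{i,-})^{\pm1}$ and the $D_{i,m}$. The proof shows that
\begin{equation}\label{lowest}
\text{the lowest term of any nonzero element of }\operatorname{im}\iota_\mu\text{ lies in }\U^-\mathcal D .
\end{equation}

\begin{rem}\label{rem:serre}
The proof used only three properties of the elements $W(S_{ij}[f])$: their leading terms, their parity, and the fact that they commute with $H'-[n]_iH''$. Any family with these properties generates the same ideal, namely the kernel of $\cQ_\mu\to\U_\mu$. For $\mu=0$ and $\KK_i=1$, the image is Kolb's subalgebra of $\bU$, by (K2).
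\end{rem}

\subsection{Graded coideal property}

Identify $\Ui_\mu$ with its image in $\U_\mu$.

\begin{thm}\label{thm:coideal}
Let $\mu=\mu_1+\mu_2$. Then $\Delta_{\mu_1,\mu_2}(\Ui_\mu)\subseteq\U_{\mu_1}\otimes\Ui_{\mu_2}$ if and only if $\mu_2$ is anti-dominant.
\end{thm}

\begin{proof}[Proof of sufficiency]
The elements $\KK_i^{\pm1}$ are group-like. So it suffices to consider a coefficient $a$ of $A_i(z)$ or $\Theta_i(z)$.

First let $\mu_1=\mu_2=0$. Write $\Delta_{0,0}(a)=\sum_k v_k\otimes y_k$, where the $v_k$ are linearly independent weight vectors. By \eqref{Delta}, we can take $\deg^-v_k=\deg^-a$, and then $y_k$ is $\deg^-$-homogeneous of degree $\deg^-a+\operatorname{wt}v_k$. The $v_k$ remain independent in $\bU$. By (K2) and the formula for $\Delta B_k$, the image of each $y_k$ in $\bU$ lies in the image of $\Ui_0$. Since $\Ui_0$ is $\deg^-$-graded and contains the $(K_{i,+}K_{i,-})^{\pm1}$, we get $y_k\in\Ui_0$. Thus
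\[
\Delta_{0,0}(a)\in\cU_0\otimes(\cU_0\cap\Ui_0).
\]

Next let $\mu_1,\mu_2\preceq0$. The formulae \eqref{Delta} and \eqref{iota} do not depend on the shift. So $(\pi\otimes\pi)\Delta_{0,0}=\Delta_{\mu_1,\mu_2}\pi$ on $\cU_0$, and $\pi$ sends $a$ to its namesake. By \eqref{sigi} and the last sentence of \S\ref{ss:shift}, we have $\pi(\cU_0\cap\Ui_0)\subset\Ui_{\mu_2}$. This proves the inclusion.

Finally let $\mu_1$ be arbitrary, and choose an anti-dominant $\nu_1\preceq\mu_1$. By \eqref{compat} and \eqref{sigi},
\[
(\sigma_p^-\otimes1)\Delta_{\mu_1,\mu_2}(\Ui_\mu)\subset\Delta_{\nu_1,\mu_2}(\Ui_{\nu_1+\mu_2})\subset\U_{\nu_1}\otimes\Ui_{\mu_2}.
\]
The claim follows because $\sigma_p^-$ is injective.
\end{proof}

\begin{proof}[Proof of necessity]
Suppose that $n=(\mu_2)_i>0$ and that the inclusion holds. Let $\mathcal B\subset\U_{\mu_2}$ be generated by $\U^0_{\mu_2}$ and the $x^\pm_{i,r}$. Each polynomial $p=p_0+\dots+p_nz^n$ with $p_0p_n\ne0$ gives a character $\chi_p$ of $\mathcal B$. It sends $x_i^\pm(z)$ to $0$, both $\phi_i^\pm(z)$ to $p(z)$, and the remaining Cartan generators to fixed values. Its restriction to $\mathcal D$ depends only on $p(z)p(z^{-1})$.

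By \eqref{iota}, the element $a=A_{i,-\mu_i}$ has the form
\begin{equation}\label{a}
a\in x^-_{i,\mu_i}-q_i^{-2}x^+_{i,0}K_{i,-}+\textstyle\sum_l\U^+\phi^+_{i,l},
\end{equation}
and its weights lie in $-\alpha_i+2\mathsf Q_+$. Let $\sum_kv_k\otimes y_k$ be the part of $\Delta_{\mu_1,\mu_2}(a)$ whose first factor has weight $\alpha_i$, with the $v_k$ linearly independent. By assumption $y_k\in\Ui_{\mu_2}$. The weights of $y_k$ lie in $-2\alpha_i+2\mathsf Q_+$, and its component of weight $-2\alpha_i$ lies in $\U^-$ by \eqref{Delta}.

Subtracting a linear combination of products $A_{i,r}A_{i,s}$ from $y_k$ therefore leaves only heights $\ge0$. By \eqref{lowest}, the weight zero component of what remains lies in $\mathcal D$. The weight zero component of $A_{i,r}A_{i,s}$ lies in $\mathcal B$ and is killed by $\chi_p$. So, writing $y_k^0$ for the weight zero component of $y_k$, the element
\[
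\gamma(p)=\sum_k\chi_p(y_k^0)\,v_k\in\U_{\mu_1}
\]
depends only on $p(z)p(z^{-1})$.

We now compute $\gamma(p)$ directly. Only the component of $a$ of weight $\alpha_i$ contributes, and it is a linear combination of products $x^+_{i,r}\phi^\pm_{i,l}$. Keep only the terms of \eqref{Delta} whose first factor has weight in $\Z\alpha_i$, and apply $1\otimes\chi_p$. The counit axiom in $\bU$ gives $(1\otimes\varepsilon)(R_i^++R_i^-)=x_i^+(z)$ and $(1\otimes\varepsilon)N_i^\pm=1$. So the effect is to multiply $x_i^+(z)$ and $\phi_i^\pm(z)$ by $p(z)$. By \eqref{a},
\[
\gamma(p)\in-q_i^{-2}p_n\sum_{l=0}^np_l\,x^+_{i,-l}K_{i,-}+\sum_l\U^+\phi^+_{i,l}.
\]
By (F1), $\gamma(p)$ determines $p_n^2$. The polynomials $2+z^n$ and $1+2z^n$ give the same value of $p(z)p(z^{-1})$ but different values of $p_n^2$. This is a contradiction.
\end{proof}

\end{document}
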